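\documentclass[12pt]{amsart}
\usepackage{mathtools, amsthm, amssymb, enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\allowdisplaybreaks

\begin{document}
\title[Superintegrable Systems and Quadratic Maps]{Superintegrable Systems and Quadratic Maps:\\ the Riemannian Classification Problem is Wild}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known classifications of second-order maximally superintegrable systems concern conformally flat metrics and end in finite lists. We prove that without conformal flatness the classification problem in arbitrary dimension is wild, even for complete Riemannian metrics. Every quadratic map between spheres determines a complete superintegrable system, classical and quantum, and the map can be recovered from the conformal structure on any open set. The classification therefore contains that of all quadratic maps between spheres, and that of arbitrary tuples of matrices up to orthogonal similarity. In dimension $n$ there are at least $n^2/3-O(n^{3/2})$ moduli of complete systems. If completeness is dropped, any system of quadrics can be used, and there are at least $n^3/54-O(n^2)$ moduli.
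\end{abstract}
\maketitle

\section{Introduction}

Mechanical systems with as many conserved quantities as possible are rare, and the familiar ones, such as the Kepler problem and the harmonic oscillator, are very rigid. It is natural to hope that they can all be listed. Let $(M,g)$ be a Riemannian manifold of dimension $n$ and let
\[
\cH=g^{-1}+V
\]
be a natural Hamiltonian on $T^*M$. It is \textit{second-order maximally superintegrable} if it has $2n-1$ functionally independent constants of motion of degree at most two in the momenta. To classify these systems in arbitrary dimension is a central problem of the subject.

In low dimensions the results are finite lists of families. This is so for the Euclidean plane \cite{FMSUW}, for Euclidean three-space \cite{Evans}, and for non-degenerate systems on conformally flat manifolds of dimension two and three \cite{KKMbook,CK}. Here \textit{non-degenerate} means that the potential has $n+2$ parameters. Kress, Sch\"obel and Vollmer \cite{KSV1,KSV2} reduced the classification of abundant non-degenerate systems, in any dimension, to an algebraic equation for a cubic form, and they record that the number of equivalence classes had been finite in every case worked out. Systems with $n+1$ parameters are studied in \cite{NV}, and examples from Frobenius structures are given in \cite{Vollmer}. Goodwin, Gover and Kress \cite{GGK} use tractor calculus to classify, in all dimensions, the systems whose potential is a function of the ratio of a non-degenerate pair of Einstein scales. They assume conformal flatness, and they raise the prospect of extending the theory to conformally curved manifolds. Much less is known there. The rank one symmetric spaces of non-constant curvature are isolated examples, and the system of \cite{KKM} uses constants of motion of higher order.

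In this paper we show that, once conformal curvature is allowed, there are continuous moduli and the classification problem is wild.

A \textit{quadratic map} $b\colon S^{r-1}\to S^{m-1}$ is the restriction of a homogeneous quadratic polynomial map $B\colon\R^r\to\R^m$ with $|B(\pi)|^2=|\pi|^4$. Given such a map and $k\ge1$, take coordinates $(x,y,v)$ on $M=\R^m\times(0,\infty)^k\times\R^r$, with momenta $(p,\eta,\pi)$. For $\lambda\in\R^k$ put
\begin{equation}\label{Eqn:Main}
\cH^\lambda=\Big(\sum_{i=1}^k\frac1{y_i^2}\Big)^{-1}\Big(|p|^2+|\eta|^2+\big(1+|x|^2+\tfrac14|y|^2\big)|\pi|^2-2x\cdot B(\pi)+\sum_{i=1}^k\frac{\lambda_i}{y_i^2}\Big).
\end{equation}
We write $g_{b,k}$ for the metric whose inverse is $\cH^0$. The map $b$ is \textit{full} if its image lies in no affine hyperplane. Two maps are \textit{congruent} if they differ by orthogonal transformations of the domain and the target.

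\begin{theorem}[Theorems \ref{Thm:Ex1} and \ref{Thm:Uni}]\label{Thm:Main1}
For every quadratic map $b\colon S^{r-1}\to S^{m-1}$ and every $k\ge 1$, the metric $g_{b,k}$ is a complete real-analytic Riemannian metric on $M\cong\R^{m+k+r}$, and $\cH^\lambda$ is second-order maximally superintegrable for all $\lambda$.

Suppose that $b$ and $b'$ are full. Then $g_{b,k}$ and $g_{b',k'}$ are conformally diffeomorphic on some non-empty open sets if and only if $k=k'$ and $b$ is congruent to $b'$.
\end{theorem}

Superintegrable systems are classified up to isometry or up to St\"ackel transform. Both preserve the conformal class, so a classification in either sense contains the classification of all quadratic maps between spheres. These include the Hopf maps of all sums of squares formulae, whose possible sizes are the subject of Hurwitz's problem \cite{Shapiro,Yiu}. We also obtain the following.

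\begin{theorem}[Corollaries \ref{Cor:Mod} and \ref{Cor:Wild}]\label{Thm:Main2}
Consider the complete systems \eqref{Eqn:Main}.
\begin{enumerate}[\rm(a)]
\item If $r\ge3$ and $n\ge r(r+3)/2$, then in dimension $n$ there is a family of them with
\[
\frac{r^2(r^2-1)}{12}-\frac{r(r-1)}2-1
\]
parameters, no two members of which are locally conformal. So there are continuous moduli for every $n\ge9$, and their number is at least $n^2/3-O(n^{3/2})$.
\item For all $d,l\ge1$ one can assign such a system to each $l$-tuple of real $d\times d$ matrices, so that two systems are locally conformal if and only if the tuples are simultaneously orthogonally similar.
\end{enumerate}
\end{theorem}

Part (b) is what we mean by \textit{wild}. It is the real form of the usual notion for problems with a compact structure group \cite{Serg}. For local Riemannian metrics the constraint on the quadratic map can be removed altogether.

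\begin{theorem}[Theorems \ref{Thm:Ex2} and \ref{Thm:Cubic}]\label{Thm:Main3}
Any $l$ real quadratic forms in $s$ variables, the first of which is $|\xi|^2$, determine a Riemannian second-order maximally superintegrable system in dimension $n=l+2s+2$. In each large dimension $n$ this gives a family with $n^3/54-O(n^2)$ parameters, in which the members locally conformal to any given one lie in a semialgebraic set of dimension at most $n^2$.
\end{theorem}

These systems have the other properties usually asked of second-order systems. Their Killing tensors act irreducibly, as is assumed in \cite{KSV1}. Their Hamilton--Jacobi equations separate, and they remain superintegrable after quantisation. Moduli persist for potentials with $n-8$ parameters. Our results do not bear on the classification of conformally flat systems, and we do not claim that nine is the lowest dimension with moduli.

The construction combines three known tools: the anisotropic Smorodinsky--Winternitz oscillator \cite{FMSUW,KKMbook}, the Eisenhart lift \cite{Eisenhart} and the St\"ackel transform \cite{HGDR,BKM}. A lift usually destroys maximal superintegrability, since each new coordinate calls for two new constants of motion and supplies only one. For instance, Cari\~nena, Herranz and Ra\~nada \cite{CHR} lift the planar systems to dimension three and find four of the five constants needed. See also \cite{FoG,KT}, and \cite{FiG} for maximally superintegrable lifts in split signature.

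The new step is to let the \textit{centre} of the oscillator depend on the new momenta. In the language of \cite{GGK}, the function $|\pi|^2(1+|x|^2)-2x\cdot B(\pi)$ is an Einstein rescaling factor on $\R^m$, and its parallel tractor is quadratic in $\pi$. The equation $|B|^2=|\pi|^4$ says that this tractor is null. We will see that this one equation produces all the missing constants of motion, and that they are quadratic.

Section \ref{Sec:Bcg} introduces a class of metrics containing both of our families. Sections \ref{Sec:CM} and \ref{Sec:FI} reduce their superintegrability to the existence of $r$ further functions, which are written down in Section \ref{Sec:Ex}. In Section \ref{Sec:Uni} we recover $b$ from the conformal structure. The moduli are counted in Section \ref{Sec:Fam}, and Section \ref{Sec:Calc} gives examples.

\section{Background}\label{Sec:Bcg}

\subsection{Superintegrable Systems}
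We identify symmetric contravariant tensors with polynomials in the momenta. The Poisson bracket is normalised so that $\{\cH,F\}$ is the derivative of $F$ along the flow of $\cH$. The leading term of a quadratic constant of motion is a Killing tensor, and $g$ turns it into a field of symmetric endomorphisms. A system is \textit{irreducible} if at each point these endomorphisms have no common non-trivial invariant subspace.

Two metrics are \textit{locally conformal} if they are conformally diffeomorphic on some non-empty open sets. A St\"ackel transform multiplies the metric by a function, so systems whose metrics are not locally conformal are not St\"ackel equivalent.

We use two known facts. First, polynomials in the momenta are functionally independent if their leading terms are \cite[Proposition 5.2]{GGK}. Second, Liouville's theorem says that in dimension at least three every conformal map between connected open subsets of Euclidean space is a M\"obius transformation. Correspondingly, every conformal Killing field has the form
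\begin{equation}\label{Eqn:Liou}
\tau+\mu X+AX+2\langle w,X\rangle X-|X|^2w,
\end{equation}
where $\tau$ and $w$ are vectors, $\mu\in\R$ and $A$ is skew.

\subsection{Quadratic Maps}
If the image of a non-constant quadratic map lies in an affine hyperplane, then it lies in a smaller sphere. Translating and rescaling gives a quadratic map into that sphere, because a constant $b_0$ is the restriction of $b_0|\pi|^2$. So nothing is lost by considering full maps. A full map has $m\ge2$ and $r\ge2$.

\subsection{A Class of Metrics}\label{Sec:Class}
Write $X=(x,y)$ and $P=(p,\eta)$, and put
\[
q(X)=|x|^2+\tfrac14|y|^2,\qquad \rho=\sum_{i=1}^k y_i^{-2}.
\]
Let $a$, $e$ and $B_1,\dots,B_m$ be quadratic forms on $\R^r$, and define
\begin{equation}\label{Eqn:G}
G_X(\pi)=a(\pi)q(X)-2x\cdot B(\pi)+e(\pi).
\end{equation}
We use the same symbol for a quadratic form and its symmetric matrix. Let $D\subset\R^m\times(0,\infty)^k$ be a connected open set on which $G_X$ is positive definite. On $M=D\times\R^r$ we have the Riemannian metrics
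\begin{equation}\label{Eqn:h}
h=|dX|^2+G_X^{-1}(dv,dv),\qquad g=\rho\,h.
\end{equation}
For $c\in\R^k$ let
\begin{equation}\label{Eqn:K}
\cK_c=|P|^2+G_X(\pi)+\sum_{i=1}^k\frac{c_i}{y_i^2},
\qquad\text{and set}\qquad \cH^\lambda=\rho^{-1}\cK_\lambda=g^{-1}+V_\lambda .
\end{equation}
This is a linear family of Hamiltonians with $k$ parameters, counting the additive constant. The family \eqref{Eqn:Main} is the case $a=e=|\pi|^2$ and $|B|^2=|\pi|^4$.

The equation $\cH^\lambda=E$ is the equation $\cK_c=0$ with $c_i=\lambda_i-E$. For fixed $\pi$ the function $\cK_c$ is a sum of Hamiltonians with one degree of freedom, so the Hamilton--Jacobi equation separates.

\section{Constants of Motion}\label{Sec:CM}

We calculate with $\cK_c$ and transfer the results to $\cH^\lambda$ by the following form of the St\"ackel transform. Throughout, a dot denotes the derivative along the flow of $\cK_c$.

\begin{lemma}\label{Lem:St}
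Let $F(c)=F_0+\sum_i c_if_i$, where $F_0$ is homogeneous quadratic in the momenta and the $f_i$ are functions on $M$. Suppose that, for every $c$, we have $\dot F(c)=0$ wherever $\cK_c=0$. Then
\[
F_0+\sum_i(\lambda_i-\cH^\lambda)f_i
\]
is a quadratic constant of motion for $\cH^\lambda$, whose leading term does not depend on $\lambda$.
\end{lemma}
\begin{proof}
Fix $E\in\R$ and put $c_i=\lambda_i-E$, so that $\cK_c=\rho(\cH^\lambda-E)$. On the set $\cH^\lambda=E$ we have
\[
\Big\{\cH^\lambda,F_0+\sum_i(\lambda_i-\cH^\lambda)f_i\Big\}=\{\cH^\lambda,F(c)\}=\rho^{-1}\{\cK_c,F(c)\}=0 .
\]
The leading term is $F_0-(\sum_if_i)g^{-1}$.
\end{proof}

Hamilton's equations for $\cK_c$ are $\dot\pi=0$, $\dot v=\partial G_X/\partial\pi$ and
\begin{equation}\label{Eqn:Flow}
\dot x=2p,\qquad \dot p=-2(ax-B),\qquad \dot y_i=2\eta_i,\qquad \dot\eta_i=-\frac{ay_i}2+\frac{2c_i}{y_i^3}.
\end{equation}
Define
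\[
E_i=\eta_i^2+\frac{ay_i^2}4+\frac{c_i}{y_i^2},
\]
and introduce the column vectors in $\R^{m+k}$
\[
u=(x,\,y_1^2,\dots,y_k^2),\quad w=(p,\,2y_1\eta_1,\dots,2y_k\eta_k),\quad \beta=(B,\,2E_1,\dots,2E_k).
\]
The next lemma collects the classical constants of the Smorodinsky--Winternitz oscillator in one matrix.

\begin{lemma}\label{Lem:S}
The functions $E_i$ and the entries of the matrix
\[
S=ww^T+a\,uu^T-u\beta^T-\beta u^T
\]
are constant along the flow of $\cK_c$. They have the form required in Lemma \ref{Lem:St}.
\end{lemma}
\begin{proof}
From \eqref{Eqn:Flow} we get $\dot E_i=0$ and
\[
(2y_i\eta_i)^{\textstyle\cdot}=4\eta_i^2-ay_i^2+\frac{4c_i}{y_i^2}=-2(ay_i^2-2E_i).
\]
Hence $\dot u=2w$, $\dot w=-2(au-\beta)$ and $\dot\beta=0$, which gives $\dot S=0$. The last statement can be read off from the formulae.
\end{proof}

None of these functions involves $v$. To construct some that do, we use
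\[
\Theta=3\,\pi\cdot v+2\,X\cdot P.
\]
By \eqref{Eqn:Flow} and Euler's identity,
\[
(\pi\cdot v)^{\textstyle\cdot}=2G_X(\pi),\qquad (X\cdot P)^{\textstyle\cdot}=2\cK_c-2G_X(\pi)-2aq+2x\cdot B .
\]
The coefficients in $\Theta$ are chosen so that the terms in $B$ cancel:
\begin{equation}\label{Eqn:Theta}
\dot\Theta=4\cK_c+2(e-aq).
\end{equation}

\section{Functional Independence}\label{Sec:FI}

\begin{definition}\label{Def:Comp}
A \textit{completing set} consists of polynomials $J_1,\dots,J_r$ in $(X,v,P,\pi)$ which are homogeneous quadratic in the momenta $(P,\pi)$ and linear in $(P,v)$, such that
\begin{enumerate}[\rm(a)]
\item $\dot J_\alpha=4\ell_\alpha(\pi)\cK_c$ for all $c$, where the $\ell_\alpha$ are non-zero linear forms, and
\item the matrix $\partial J/\partial v$ depends only on $\pi$ and is invertible for generic $\pi$.
\end{enumerate}
\end{definition}

Subtracting (a) for two values of $c$ gives
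\begin{equation}\label{Eqn:rhoJ}
\{\rho,J_\alpha\}=4\ell_\alpha\rho .
\end{equation}

\begin{proposition}\label{Prp:Ind}
Suppose that $a$ is positive definite, or that $a=0$ and $B\ne0$. If there is a completing set, then $\cH^\lambda$ is second-order maximally superintegrable and irreducible for every $\lambda$.
\end{proposition}
\begin{proof}
Substitute $c_i=\lambda_i-\cH^\lambda$ in $E_i$ and $S$. By Lemmas \ref{Lem:St} and \ref{Lem:S}, the functions
\begin{equation}\label{Eqn:List}
\cH^\lambda,\quad \pi_\alpha,\quad E_i,\quad S,\quad J_\alpha
\end{equation}
are constants of motion. Their leading terms are the same functions at $\lambda=0$, so it suffices to prove independence for $\lambda=0$.

Consider a common level set of \eqref{Eqn:List} on which $\pi$ is generic. Then $a$ and $\beta$ are constant on it. If $a>0$, then
\[
S+a^{-1}\beta\beta^T=YY^T,\qquad Y=\big(\,w\ \big|\ a^{-1/2}(au-\beta)\,\big).
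\]
This determines the two-column matrix $Y$ up to right multiplication by $O(2)$. If $a=0$, then $\beta\neq0$, and the restriction of $S$ to $\beta^\perp$ determines $\pm w$ modulo $\beta$. Given $w$, the matrix $u\beta^T+\beta u^T=ww^T-S$ then determines $u$.

In both cases $(u,w)$ is confined to at most two curves. Since $y_i>0$, the pair $(u,w)$ determines $(X,P)$, and the values of the $J_\alpha$ then determine $v$. So the level set has dimension at most one. The functions \eqref{Eqn:List} are analytic, so their differentials have maximal rank on an open dense set. By the constant rank theorem this rank is at least $2n-1$. We can therefore select $2n-1$ of them, including the Hamiltonian, which are independent at one point and hence on an open dense set.

For irreducibility, fix a point of $M$ and consider the span of the leading terms there. It contains $g^{-1}$ and all the products $\pi_\alpha\pi_\beta$. From $E_i$ we see that it contains $\eta_i^2$. From $S$ we then see that it contains the entries of $ww^T$, and so every quadratic form in $P$. The only candidates for a non-trivial invariant subspace are therefore the span of the $\partial_X$ and the span of the $\partial_v$. By \eqref{Eqn:rhoJ}, $J_\alpha$ has a non-zero term bilinear in $P$ and $\pi$, so it preserves neither.
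\end{proof}

\begin{proposition}\label{Prp:Q}
Under the same assumptions there is a function $U$, independent of $\lambda$, such that $-\Delta_g+V_\lambda+U$ commutes with differential operators whose principal symbols are the leading terms of \eqref{Eqn:List}.
\end{proposition}
\begin{proof}
Let a hat denote Weyl quantisation in the coordinates $(X,v)$. The only non-zero derivatives of $\cK_c$ of order at least three are derivatives in $(X,\pi)$. Each of $\pi_\alpha$, $E_i$, $S$ and $J_\alpha$ has degree at most two in the conjugate variables $(P,v)$. So the Moyal bracket of $\cK_c$ with any of these functions equals the Poisson bracket.

Put $L=\rho^{-1}\hat\cK_\lambda$, which commutes with $\hat\pi_\alpha$. For a fixed constant $\kappa$ we have
\[
[\hat\cK_\lambda,\hat J_\alpha]=\kappa\,\hat\ell_\alpha\hat\cK_\lambda,\qquad[\rho,\hat J_\alpha]=\kappa\,\hat\ell_\alpha\rho .
\]
Since $\hat\ell_\alpha$ commutes with $\rho$ and $\hat\cK_\lambda$, it follows that $[L,\hat J_\alpha]=0$.

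Now let $F(c)$ be $E_i$ or an entry of $S$, and write $\hat F=\hat F(\lambda)$ and $f=\sum_i f_i$. Then $[\hat\cK_\lambda-E\rho,\hat F-Ef]=0$ for all $E\in\R$. So $[\hat\cK_\lambda,\hat F]=0$ and $[\rho,\hat F]+[\hat\cK_\lambda,f]=0$, and therefore
\[
[L,\hat F-fL]=-\rho^{-1}\big([\rho,\hat F]+[\hat\cK_\lambda,f]\big)L=0 .
\]
Finally, $L$ is real, has principal symbol $g^{-1}$ and is symmetric for the measure $\rho\,dX\,dv$. Conjugating by the square root of the ratio of this measure to the Riemannian one brings it to the form $-\Delta_g+V_\lambda+U$.
\end{proof}

\section{Existence}\label{Sec:Ex}

\begin{theorem}\label{Thm:Ex1}
Let $b\colon S^{r-1}\to S^{m-1}$ be a quadratic map and let $k\ge1$. Then $g_{b,k}$ is a complete Riemannian metric, and the functions
\begin{equation}\label{Eqn:J}
J_\alpha=|\pi|^2v_\alpha-p\cdot\frac{\partial B}{\partial\pi_\alpha}+\pi_\alpha\Theta
\end{equation}
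form a completing set. So \eqref{Eqn:Main} is second-order maximally superintegrable and irreducible, and it has the quantisation of Proposition \ref{Prp:Q}.
\end{theorem}
\begin{proof}
Here $a=e=|\pi|^2$. For a unit vector $\pi$,
\begin{equation}\label{Eqn:Gb}
G_X(\pi)=|x-b(\pi)|^2+\tfrac14|y|^2=q\big(X-(b(\pi),0)\big),
\end{equation}
so $G_X$ is positive definite on all of $\R^m\times(0,\infty)^k$.

We have $g_{b,k}\ge\sum_iy_i^{-2}dy_i^2+y_1^{-2}|dx|^2$. Along a curve of finite length, each $\log y_i$ is therefore bounded, and then so is $x$. Thus $X$ stays in a compact set, over which $\rho\,G_X^{-1}$ is bounded below. So $v$ is bounded too, and the metric is complete.

Write $B_{,\alpha}=\partial B/\partial\pi_\alpha$. Differentiating $|B|^2=a^2$ gives $B\cdot B_{,\alpha}=2a\pi_\alpha$. Hence
\begin{align*}
(av_\alpha)^{\textstyle\cdot}&=2a\pi_\alpha(q+1)-2a\,x\cdot B_{,\alpha},\\
(p\cdot B_{,\alpha})^{\textstyle\cdot}&=4a\pi_\alpha-2a\,x\cdot B_{,\alpha}.
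\end{align*}
The difference is $2a\pi_\alpha(q-1)$. By \eqref{Eqn:Theta} we have $\dot\Theta=4\cK_c-2a(q-1)$, so $\dot J_\alpha=4\pi_\alpha\cK_c$. The matrix $\partial J/\partial v=|\pi|^2I+3\pi\pi^T$ is invertible for $\pi\ne0$.
\end{proof}

In the second family the oscillator is replaced by a linear potential. Doubling the number of ignorable coordinates then allows an arbitrary quadratic map.

\begin{theorem}\label{Thm:Ex2}
Let $Q=(Q_1,\dots,Q_l)$ be quadratic forms on $\R^s$ with $Q_1=|\xi|^2$, and let $k\ge 1$. Take $m=l+1$ and $r=2s$. Write $x=(x_0,\bar x)$ and $\pi=(\xi,\theta)$, and put
\begin{equation}\label{Eqn:GQ}
G_X(\pi)=|\theta|^2-2x_0\,\xi\cdot\theta-2\,\bar x\cdot Q(\xi).
\end{equation}
The set $D$ on which $G_X$ is positive definite is convex and non-empty. On $D\times\R^r$ the Hamiltonian \eqref{Eqn:K} is second-order maximally superintegrable and irreducible, and it has the quantisation of Proposition \ref{Prp:Q}.
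\end{theorem}
\begin{proof}
The matrix $G_X$ is affine in $X$, and it is the identity at $x_0=0$, $\bar x=(-\frac12,0,\dots,0)$. This proves the statement about $D$.

Write $v=(t,t')$, $p=(p_0,\bar p)$ and $\omega=\xi\cdot\theta$. Let $Q_{,\alpha}\colon\R^s\to\R^l$ be the linear map $\xi\mapsto\partial Q/\partial\xi_\alpha$. We have $a=0$, $e=|\theta|^2$ and $B=(\omega,Q)$, so
\[
\dot p_0=2\omega,\quad \dot{\bar p}=2Q,\quad \dot t_\alpha=-2\bar x\cdot Q_{,\alpha}(\xi)-2x_0\theta_\alpha,\quad \dot t'=2\theta-2x_0\xi,
\]
where $Q$ stands for $Q(\xi)$. By \eqref{Eqn:Theta}, the function $\Xi=\Theta-\theta\cdot t'$ satisfies $\dot\Xi=4\cK_c+2x_0\omega$. For $1\le\alpha\le s$ define
\begin{align*}
J_\alpha&=\omega t_\alpha+(p_0\bar x-x_0\bar p)\cdot Q_{,\alpha}(\xi)+\big(\bar p\cdot Q_{,\alpha}(\theta)-Q\cdot Q_{,\alpha}(t')\big)+\theta_\alpha\Xi,\\
J'_\alpha&=(\omega t'_\alpha-p_0\theta_\alpha)+\xi_\alpha\Xi .
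\end{align*}
The derivatives of the four terms of $J_\alpha$ are, in order,
\begin{gather*}
-2\omega\,\bar x\cdot Q_{,\alpha}(\xi)-2x_0\omega\theta_\alpha,\qquad 2(\omega\bar x-x_0Q)\cdot Q_{,\alpha}(\xi),\\
2x_0\,Q\cdot Q_{,\alpha}(\xi),\qquad \theta_\alpha(4\cK_c+2x_0\omega).
\end{gather*}
So $\dot J_\alpha=4\theta_\alpha\cK_c$. The first term of $J'_\alpha$ has derivative $-2x_0\omega\xi_\alpha$, so $\dot J'_\alpha=4\xi_\alpha\cK_c$.

It remains to check Definition \ref{Def:Comp}(b). With $\nu=3\,\xi\cdot t+2\,\theta\cdot t'$, the part of $(J_\alpha,J'_\alpha)$ that is linear in $v$ is
\[
\big(\omega t_\alpha+\nu\theta_\alpha-Q\cdot Q_{,\alpha}(t'),\ \ \omega t'_\alpha+\nu\xi_\alpha\big).
\]
Without the term in $Q$ this is $\omega I$ plus a matrix of rank one and trace $5\omega$, so its determinant is $6\omega^{2s}$. Replace $(\xi,t)$ by $(\varepsilon\xi,t/\varepsilon)$ and divide the second component by $\varepsilon$. The only effect is to multiply the term in $Q$ by $\varepsilon^2$. So if $\omega\neq0$, the matrix is invertible at $(\varepsilon\xi,\theta)$ for small $\varepsilon\neq0$. It is therefore invertible for generic $\pi$.
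\end{proof}

\section{Uniqueness}\label{Sec:Uni}

In this section $b$ is full, and $h$ is the metric \eqref{Eqn:h} conformal to $g_{b,k}$. We first determine the form of the local conformal Killing fields, and then use their Lie algebra to recover the coordinates. Note that $m+k\ge3$. The positive definite form $q$ is an irreducible real polynomial, and it is not proportional to $|X|^2$.

\begin{lemma}\label{Lem:CK}
Every conformal Killing field of $h$ on a connected open set has the form
\[
Z=(\tau+\mu X+AX)\cdot\partial_X+(v_0+Nv)\cdot\partial_v,
\]
with constant coefficients, where $A$ and $N-2\mu I$ are skew.
\end{lemma}
\begin{proof}
It suffices to work on a product of balls. Write $Z=z\cdot\partial_X+\zeta\cdot\partial_v$ and $N=\partial\zeta/\partial v$. Latin indices refer to $X$ and Greek indices to $v$. The equation $\mathcal L_Zh^{-1}=-2\varphi h^{-1}$ has the three components
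\begin{align}
\partial_iz_j+\partial_jz_i&=2\varphi\,\delta_{ij},\label{Eqn:CK1}\\
\partial_i\zeta^\alpha+\sum_\beta G^{\alpha\beta}\partial_\beta z_i&=0,\label{Eqn:CK2}\\
NG+GN^T&=z\cdot\partial_XG+2\varphi\,G.\label{Eqn:CK3}
\end{align}
By \eqref{Eqn:CK1}, $z$ has the form \eqref{Eqn:Liou} with coefficients depending on $v$, and $\varphi=\mu+2\langle w,X\rangle$.

We claim that $z$ does not depend on $v$. Fix $v$ and consider the one-forms $\kappa_\beta=\sum_i\partial_\beta z_i\,dX_i$, whose coefficients are again of the form \eqref{Eqn:Liou}. By \eqref{Eqn:CK2}, each $\sum_\beta G^{\alpha\beta}\kappa_\beta$ is closed. Suppose that the $\kappa_\beta$ are not all zero. Let $j\le2$ be the highest degree occurring in their coefficients, and let $\kappa\neq0$ be the part of degree $j$ of one of them. The quadratic part of $G_X$ is $qI$, so $q\kappa$ is closed. Let $\psi$ be the contraction of $\kappa$ with the Euler field $X\cdot\partial_X$. Cartan's formula gives
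\begin{equation}\label{Eqn:Euler}
(j+3)\,q\kappa=d(q\psi)=\psi\,dq+q\,d\psi .
\end{equation}
So $q$ divides $\psi$. But by \eqref{Eqn:Liou}, $\psi$ is a linear form, or $|X|^2$ times a constant, or $|X|^2$ times a linear form. Hence $\psi=0$, and \eqref{Eqn:Euler} gives $\kappa=0$. This contradiction proves the claim. By \eqref{Eqn:CK2}, $\zeta$ depends only on $v$.

Now compare terms of equal degree in $X$ in \eqref{Eqn:CK3}. The cubic terms give
\[
8\langle w,X\rangle q=|X|^2\,dq(w).
\]
So $q$ divides the linear form $dq(w)$, and $w=0$. The quadratic terms give
\[
q\,(N+N^T)=\big(4\mu q+dq(AX)\big)I .
\]
Where $y=0$ we have $dq(AX)=2\langle X,AX\rangle=0$, so $N+N^T=4\mu I$. Thus $\zeta-2\mu v$ is a Killing field of Euclidean $\R^r$, and $N$ is constant.
\end{proof}

These fields extend to all of $M$, so they form a Lie algebra $\mathfrak c$ that does not depend on the open set. Let $\mathfrak a\subset\mathfrak c$ be the span of the $\partial_{v_\alpha}$, and let $\mathfrak{so}(k)\subset\mathfrak c$ be the algebra of rotations of $y$. Put
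\[
\mathfrak n=\mathfrak a\quad\text{if }k\ne2,\qquad \mathfrak n=\mathfrak a\oplus\mathfrak{so}(2)\quad\text{if }k=2 .
\]

\begin{lemma}\label{Lem:Ideal}
The algebra $\mathfrak n$ is an abelian ideal of $\mathfrak c$, and it contains every abelian ideal. In particular $g_{b,k}$ is not conformally flat on any open set.
\end{lemma}
\begin{proof}
By Lemma \ref{Lem:CK}, $\mathfrak a$ is an ideal, on which $\operatorname{ad}Z$ acts as $-N$. Suppose that $N=0$. Then $\mu=0$, and \eqref{Eqn:CK3} gives $z\cdot\partial_XG=0$ on all of $\R^{m+k}$. By \eqref{Eqn:Gb} the flow of $z$ fixes each point $(b(\pi),0)$, since this is the only zero of $X\mapsto G_X(\pi)$. As $b$ is full, the affine field $z$ vanishes on $\R^m\times0$, so $z\in\mathfrak{so}(k)$. The centraliser of $\mathfrak a$ is therefore $\mathfrak a\oplus\mathfrak{so}(k)$. This is an ideal with centre $\mathfrak n$, so $\mathfrak n$ is an ideal.

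If $Z$ lies in an abelian ideal, then $(\operatorname{ad}Z)^2=0$, so $N^2=0$. The matrix $N$ is normal, so $N=0$. Hence every abelian ideal lies in $\mathfrak a\oplus\mathfrak{so}(k)$. It lies in $\mathfrak n$ because $\mathfrak{so}(k)$ has no non-zero abelian ideal when $k\ne2$.

A conformally flat metric has the simple local conformal algebra $\mathfrak{so}(n+1,1)$, which gives the last statement.
\end{proof}

\begin{theorem}\label{Thm:Uni}
Let $b$ and $b'$ be full quadratic maps. Then $g_{b,k}$ and $g_{b',k'}$ are locally conformal if and only if $k=k'$ and $b$ is congruent to $b'$.
\end{theorem}
\begin{proof}
Congruent maps give isometric metrics, by orthogonal changes of $x$ and $v$. Conversely, let $\Phi$ be a diffeomorphism between small connected open sets with $\Phi^*h'=\Omega^2h$. By Lemma \ref{Lem:Ideal}, $\Phi_*\mathfrak n=\mathfrak n'$.

We choose coordinates $(\bar X,\bar v)$ in which $\mathfrak n$ consists of the translations in $\bar v$, and
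\[
h=|d\bar X|^2+\bar G^{-1}(d\bar v,d\bar v).
\]
If $k\ne2$ these are the original coordinates. If $k=2$ we take polar coordinates $(\varrho,\vartheta)$ for $y$, and put $\bar X=(x,\varrho)$, $\bar v=(v,\vartheta)$ and $\bar G=G\oplus\varrho^{-2}$. In both cases $G$ is a polynomial in $\bar X$ given by \eqref{Eqn:Gb}, and $\bar X$ has at least three components. We do the same for $h'$.

The map $\Phi$ carries translations to translations, and it preserves the orthogonal complement of their orbits. So
\[
\Phi(\bar X,\bar v)=\big(f(\bar X),\,C\bar v+\bar v_0\big)
\]
for a constant invertible matrix $C$. Here $f$ is a conformal map of Euclidean space with factor $\Omega$, and
\begin{equation}\label{Eqn:Match}
\Omega^2\,\bar G'_{f(\bar X)}=C\,\bar G_{\bar X}\,C^T .
\end{equation}
By Liouville's theorem $f$ is a M\"obius transformation, so \eqref{Eqn:Match} is an identity of rational functions.

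Suppose that $f$ has a pole $\bar X_0$, and approach it along a generic ray, at distance $\varepsilon$. Then $\Omega$ has order $\varepsilon^{-2}$ and $|f|$ has order $\varepsilon^{-1}$, so the left side of \eqref{Eqn:Match} has entries of order $\varepsilon^{-6}$. The right side is $O(\varepsilon^{-2})$. So there is no pole, $f$ is a similarity and $\Omega$ is constant.

Each side of \eqref{Eqn:Match} is now a polynomial plus, possibly, a term that tends to zero at infinity along generic rays. The polynomial parts must agree. Comparing their images gives $C\mathfrak a=\mathfrak a'$. So $r=r'$, and the restriction $C_1$ of $C$ to $\mathfrak a$ satisfies
\[
\Omega^2\,G'_{f(\bar X)}=C_1G_{\bar X}C_1^T .
\]
The terms quadratic in $\bar X$ show that $C_1C_1^T$ is scalar, so $C_1=\gamma O$ with $\gamma>0$ and $O\in O(r)$. Evaluating on $O\pi$, for a unit vector $\pi$, and using \eqref{Eqn:Gb} gives
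\[
\Omega^2q'\big(f(\bar X)-(b'(O\pi),0)\big)=\gamma^2q\big(\bar X-(b(\pi),0)\big).
\]
Both sides have a single zero, so $f(b(\pi),0)=(b'(O\pi),0)$.

Both maps are full, so $f$ takes $\R^m\times0$ onto $\R^{m'}\times0$. Hence $m=m'$, and then $k=k'$. The spheres $f(S^{m-1})$ and $S^{m-1}$ both contain the image of $b'$. Two distinct spheres meet inside an affine hyperplane, so these spheres coincide. Thus $f$ restricts to an orthogonal map of $\R^m$, and $b'\circ O=f\circ b$.
\end{proof}

\section{Families of Hamiltonians}\label{Sec:Fam}

\subsection{Complete Systems}
We deform the Veronese map by changing the inner product on its target. This is the method of do Carmo and Wallach \cite{dCW}; see also \cite{Toth}.

Let $r\ge3$. An algebraic curvature tensor $T$ on $\R^r$ is determined by its sectional form $T(\pi,\pi')$. This form is symmetric, quadratic in each argument, and zero when $\pi=\pi'$. Let $\mathcal T_r$ be the space of curvature tensors with zero scalar curvature, which has dimension $r^2(r^2-1)/12-1$.

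\begin{lemma}\label{Lem:Ver}
Let $m=r(r+1)/2-1$. To each $T$ in a small ball about $0\in\mathcal T_r$ one can assign a full quadratic map $b_T\colon S^{r-1}\to S^{m-1}$, so that $b_T$ and $b_{T'}$ are congruent if and only if $T$ and $T'$ lie in the same orbit of $O(r)$.
\end{lemma}
\begin{proof}
There is a unique symmetric bilinear form on the space of symmetric $r\times r$ matrices such that
\[
\langle\pi\pi^T,\pi'\pi'^T\rangle_T=(\pi\cdot\pi')^2-T(\pi,\pi').
\]
It is positive definite for small $T$. The map $\pi\mapsto\pi\pi^T$ sends $S^{r-1}$ into the unit sphere of this form, and the affine hull of its image is the hyperplane of matrices of trace one. That hyperplane meets the unit sphere in a round sphere, which we identify with $S^{m-1}$ by a similarity. This defines a full quadratic map $b_T$. Tensors in the same orbit give congruent maps.

For unit vectors $\pi$ and $\pi'$ we have
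\[
|b_T(\pi)-b_T(\pi')|^2=c_T\,(R_0+T)(\pi,\pi'),
\]
where $c_T>0$ and $R_0$ is the curvature tensor of the unit sphere. If $b_T$ and $b_{T'}$ are congruent, then $c_T(R_0+T)=c_{T'}(R_0+O^*T')$ for some $O\in O(r)$. Taking scalar curvatures gives $c_T=c_{T'}$, so $T=O^*T'$.
\end{proof}

\begin{corollary}\label{Cor:Mod}
Let $r\ge3$ and $n\ge r(r+3)/2$, and put $k=n+1-r(r+3)/2$. In dimension $n$ there is a family of pairwise not locally conformal metrics $g_{b,k}$ with $r^2(r^2-1)/12-r(r-1)/2-1$ parameters.
\end{corollary}
\begin{proof}
Take a small slice for the action of $O(r)$ through a principal point of the ball in Lemma \ref{Lem:Ver}. Its dimension is at least $\dim\mathcal T_r-\dim O(r)$, and its points lie in distinct orbits. Now apply Lemma \ref{Lem:Ver} and Theorem \ref{Thm:Uni}.
\end{proof}

The largest admissible $r$ has $r^2=2n-O(\sqrt n)$, which gives $n^2/3-O(n^{3/2})$ moduli. At the other extreme, $r=3$ gives two moduli and a potential with $k=n-8$ parameters.

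\begin{corollary}\label{Cor:Wild}
Fix $d,l,k\ge1$. To each $l$-tuple $C=(C_1,\dots,C_l)$ of real $d\times d$ matrices one can assign a full quadratic map $b_C$, between spheres of fixed dimensions, so that $g_{b_C,k}$ and $g_{b_{C'},k}$ are locally conformal if and only if there is an $O\in O(d)$ with $C'_j=OC_jO^T$ for all $j$.
\end{corollary}
\begin{proof}
Replacing $C$ by $C/(1+\|C\|)$, with the Euclidean norm, we may assume that $\|C\|<1$. Let $s=(l+2)d$, and divide $s\times s$ matrices into $d\times d$ blocks indexed by $0,\dots,l+1$. Let $A_1$ be a fixed block diagonal matrix whose blocks are distinct scalars with sum zero. Let $A_2$ be the symmetric matrix with zero diagonal blocks whose blocks above the diagonal are
\[
(A_2)_{0j}=I\quad(1\le j\le l+1),\qquad (A_2)_{1,j+1}=C_j\quad(1\le j\le l),
\]
and zero otherwise. An orthogonal matrix commuting with $A_1$ is block diagonal. If it also preserves the blocks $(A_2)_{0j}$, then its diagonal blocks are equal. So two pairs $(A_1,A_2)$ are orthogonally similar exactly when the tuples are. Both matrices are trace-free. We multiply them by a fixed small constant, so that the operator norm of $A_1+A_2$ is less than $s$.

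Take $r=s+2$ and $\R^r=\R^s\oplus\R e_1\oplus\R e_2$, and let $\Pi_i$ be the orthogonal projection onto $\R e_i$. The Kulkarni--Nomizu product of symmetric matrices $A$ and $A'$ is the curvature tensor
\[
(A\wedge A')(\pi,\pi')=A(\pi,\pi)A'(\pi',\pi')+A(\pi',\pi')A'(\pi,\pi)-2A(\pi,\pi')A'(\pi,\pi').
\]
Its Ricci tensor is $(\operatorname{tr}A)A'+(\operatorname{tr}A')A-AA'-A'A$. For a fixed small $\varepsilon>0$ put
\[
T=\varepsilon\big(\Pi_1\wedge A_1+\Pi_2\wedge A_2+I\wedge(\Pi_1-\Pi_2)\big).
\]
Then
\[
\operatorname{Ric}(T)=\varepsilon\big(A_1+A_2+s\Pi_1-s\Pi_2\big),
\]
so $T\in\mathcal T_r$. The lines $\R e_1$ and $\R e_2$ are the eigenspaces of the largest and the smallest eigenvalue of $\operatorname{Ric}(T)$. An orthogonal map relating two such tensors therefore preserves these lines and $\R^s$. For $\pi\in\R^s$,
\[
T(e_1,\pi)=\varepsilon\big(A_1(\pi,\pi)+|\pi|^2\big),\qquad T(e_2,\pi)=\varepsilon\big(A_2(\pi,\pi)-|\pi|^2\big).
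\]
So two such tensors lie in one orbit exactly when the pairs $(A_1,A_2)$ do. Take $b_C=b_T$, and apply Lemma \ref{Lem:Ver} and Theorem \ref{Thm:Uni}.
\end{proof}

\subsection{Local Systems}
Let $g_Q$ be the metric of Theorem \ref{Thm:Ex2} with $k=1$, so that $n=l+2s+2$. Let $\mathcal Q$ be the affine space of those $Q$ for which $Q_1=I$, $Q_2=\operatorname{diag}(1,2,\dots,s)$, and $Q_3,\dots,Q_l$ have zero diagonal. It has dimension $(l-2)s(s-1)/2$. For $s=\lfloor n/3\rfloor$ this is $n^3/54-O(n^2)$.

\begin{theorem}\label{Thm:Cubic}
Let $Q\in\mathcal Q$. The $Q'\in\mathcal Q$ for which $g_{Q'}$ is locally conformal to $g_Q$ lie in a semialgebraic set of dimension at most $n^2$.
\end{theorem}
\begin{proof}
Consider the components of the Weyl tensor of $g_Q$, at all points of $M$ and in all frames that are orthonormal for some metric in the conformal class. They form the image of the conformal frame bundle under a rational map. Let $\mathcal W_Q$ be the Zariski closure of this image. Its dimension is at most $n+1+n(n-1)/2\le n^2$. Since $g_Q$ is analytic and $M$ is connected, $\mathcal W_Q$ does not change when $M$ is replaced by a non-empty open subset. So locally conformal metrics have $\mathcal W_{Q'}=\mathcal W_Q$.

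It now suffices to show that $Q$ is the image of a point of $\mathcal W_Q$ under an affine map that does not depend on $Q$. We calculate with $h$ at a point where $x_0=0$ and $\bar x=(-\frac12,0,\dots,0)$. There $G_X=I$, and the coordinate frame is orthonormal. The fields $\partial_{X_i}$ are parallel in the normal bundle of the submanifold $X=\mathrm{const}$. The shape operator of $\partial_{x_j}$ is $\pm\frac12\partial G/\partial x_j$, which for $j\ge 1$ is $\mp(Q_j\oplus0)$. By the Ricci equation,
\[
R(\partial_{x_2},\partial_{x_j},\partial_{t_\alpha},\partial_{t_\beta})=\pm[Q_2,Q_j]_{\alpha\beta}=\pm(\alpha-\beta)(Q_j)_{\alpha\beta},
\]
with a sign that depends only on conventions. Since $h(\partial_{x_j},\partial_{t_\alpha})=0$, these are also components of the Weyl tensor. They determine $Q_3,\dots,Q_l$ linearly.
\end{proof}

\section{Calculations}\label{Sec:Calc}

\subsection{Dimension Three}
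Theorem \ref{Thm:Ex1} does not require $b$ to be full. Take $r=m=k=1$ and $B=\pi^2$. After translating $x$ we obtain the complete metric
\[
g=\frac1{y^2}\Big(dx^2+dy^2+\frac{dv^2}{x^2+y^2/4}\Big),\qquad y>0,
\]
whose geodesic flow has five independent constants of motion of degree at most two. It is conformal to the product of a line with the surface $q\,(dx^2+dy^2)$, where $q=x^2+y^2/4$. That surface has Gauss curvature $3(4x^2-y^2)/(16q^3)$, which is not constant, so $g$ is not conformally flat. Conformal flatness is thus a real restriction already for complete systems in dimension three.

\subsection{Dimension Nine}
Let $w_1,w_2,w_3$ be distinct points of the unit circle in $\R^2$, and put $d_{ij}=|w_i-w_j|$. Then
\[
B(\pi)=\big(\pi_1^2w_1+\pi_2^2w_2+\pi_3^2w_3,\ d_{12}\pi_1\pi_2,\ d_{13}\pi_1\pi_3,\ d_{23}\pi_2\pi_3\big)
\]
satisfies $|B|^2=|\pi|^4$, because $2w_i\cdot w_j+d_{ij}^2=2$. It defines a full map $b\colon S^2\to S^4$ with
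\[
|b(\pi)-b(\pi')|^2=\sum_{i<j}d_{ij}^2\,(\pi_i\pi_j'-\pi_j\pi_i')^2 .
\]
The numbers $d_{ij}^2$ are the eigenvalues of this quadratic form on $\Lambda^2\R^3$, so they are invariants of $b$. Substituting $B$ into \eqref{Eqn:Main} with $k=1$ gives one complete second-order maximally superintegrable metric on $\R^9$ for each triangle. Two of these metrics are locally conformal exactly when the triangles are similar.

\subsection{Sums of Squares}
A sums of squares formula of size $[s_1,s_2,s_3]$ is a bilinear map $\nu\colon\R^{s_1}\times\R^{s_2}\to\R^{s_3}$ with $|\nu(\xi,\theta)|=|\xi||\theta|$. We may assume that its values span $\R^{s_3}$. Its Hopf map
\[
B(\xi,\theta)=\big(|\xi|^2-|\theta|^2,\ 2\nu(\xi,\theta)\big)
\]
is then a full quadratic map $S^{s_1+s_2-1}\to S^{s_3}$. Every such formula therefore gives a complete second-order maximally superintegrable metric in dimension $s_1+s_2+s_3+2$, and the conformal structure of that metric on any open set determines the Hopf map up to congruence.

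\end{document}
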